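\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\title{Scale-free Networks from Generic Fitnesses: When the Good get Richer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions for the static fitness model to be
scale-free are derived in this letter. They hold for any fitness density and
any monotone threshold rule on the sum of two fitnesses, sharp or soft,
diluted or not. If a finite fraction of the vertices takes part in the power
law, the fitness tail must be of exponential type, and a sharp threshold forces
the degree exponent $\gamma=2$. If that fraction vanishes regularly with the
system size, a second family appears. The fitness must then lie in the Gumbel
class, the degree law has a universal form, and $\gamma-1$ is a ratio of two
tail scales. The inverse square law is therefore not universal. Gaussian
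fitnesses can give every $\gamma>1$, and give $\gamma=\sqrt2$ for a sharp
threshold at fixed mean degree. Exponential fitnesses with a quadratic
threshold can reproduce, on average, the exact Barab\'asi-Albert degree law.
\end{abstract}
\maketitle

Many social, biological and technological systems are described by networks in
which the degree $k$, the number of links at a vertex, has a broad
distribution \cite{revmod}. When $P(k)\sim k^{-\gamma}$ the network is called
scale-free (SF). The standard explanation is the Barab\'asi-Albert (BA) model
\cite{BA}, where new vertices attach preferentially to well connected ones.
With one link per new vertex it gives $P(k)=4/[k(k+1)(k+2)]$ \cite{exact}.

Caldarelli, Capocci, De Los Rios and Mu\~noz \cite{CCDM} proposed a static
alternative, in which links depend on quenched vertex fitnesses. They found that
exponential fitnesses, linked when their sum exceeds a threshold, give
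$\gamma=2$. They left open the necessary and sufficient conditions on the
fitness distribution and the attaching rule for a well-behaved SF network.

Later work supplied a general formalism \cite{hidden,BJR} and several
sufficient conditions. Any exponent can be obtained if the rule is tailored to
the fitness distribution \cite{SCB,BPP}. For the plain threshold, $\gamma=2$ was
argued to be generic \cite{MMK}, and an extreme value approximation assigned it
to the whole Gumbel class, Gaussian included \cite{FUM}. Thresholded Gaussian
data, on the other hand, were reported to be heavy tailed but not SF
\cite{Cantwell}. Rigorous sparse limits for the threshold rule are known when
the expected degree at each fixed fitness has a nonzero limit \cite{FIK,MP}, an
assumption that excludes the Gaussian.

Here we answer the question of Ref.~\cite{CCDM} for the following class of
networks, with no prior assumption on the tail of the fitness:
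\begin{itemize}
\item Each of $N$ vertices receives an independent copy $x_i$ of a real random
variable $X$. Its density $\rho$ is arbitrary and does not depend on $N$.
\item Pairs are linked independently with probability
\begin{equation}
f(x_i,x_j)=p\,\phi(x_i+x_j-z).
\label{rule}
\end{equation}
Here $\phi$ is any fixed nondecreasing function with $\phi(-\infty)=0$ and
$\phi(\infty)=1$. The threshold $z$ and the dilution $p\in(0,1]$ depend on $N$.
\end{itemize}
Four remarks fix the setting.

i) The step $\phi=\theta$ is the rule of Ref.~\cite{CCDM}. After a change of
variable, Eq.~(\ref{rule}) also covers $\theta(x_i^n+x_j^n-z^n)$ and the product
rule $\min(1,x_ix_je^{-z})$. The Fermi rule \cite{BPP} and Gaussian link noise
\cite{Cantwell} are further cases.

ii) A positive function or sequence $r$ is {\it regularly varying} (RV) with
index $\alpha$ if $r(tn)/r(n)\to t^\alpha$ for all $t>0$ as $n\to\infty$, with
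integer parts understood. This allows logarithmic corrections, and implies
$r(n+1)/r(n)\to1$ \cite{BGT}. We take $m=(N-1)p$ to be RV in $N$ with index
$\mu\in(0,1]$. Without dilution $\mu=1$.

iii) Vertices without links are usually absent from data. As in the theory of
sparse exchangeable graphs \cite{graphex}, we do not let them affect the
normalization. Let $\Pi_N(k)$ be the probability that a vertex has degree at
least $k$. We call the networks {\it SF with exponent} $\gamma=1+c>1$ if, for
some $k_0\ge1$ and with $\epsilon_N=\Pi_N(k_0)$,
\begin{equation}
\Pi_N(k)/\epsilon_N\to Q(k)\qquad(k\ge k_0),
\label{def}
\end{equation}
where $Q$ is RV with index $-c$.

iv) Two kinds of SF networks will be called {\it well-behaved}. They are
{\it extensive} if $\epsilon_N$ has a positive limit, and {\it subextensive} if
$\epsilon_N$ tends to zero and is RV in $N$.

A general expression for $\Pi_N$ follows from reading $\phi$ as noise. Let $\xi$
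be independent of $X$, with $\Pr(\xi>-t)=\phi(t)$ for almost all $t$, and put
$W=X+\xi$. Define the continuous functions
\[
H(x)=-\ln\Pr(X>x),\qquad J(w)=-\ln\Pr(W>w).
\]
For $s>0$ let $U(s)$ and $V(s)$ be the largest solutions of $H(U)=s$ and
$J(V)=s$. Both are strictly increasing. The degree of a vertex of fitness $x$ is
binomial, with $N-1$ trials and mean $\lambda(x)=me^{-J(z-x)}$. Writing
$\tau_N=\ln m$ and $G_N(u)=\Pr(\lambda(X)\ge u)$, we have for $\sigma<\tau_N$
\begin{equation}
G_N(e^\sigma)=e^{-H(y_N(\sigma))},\quad y_N(\sigma)=z-V(\tau_N-\sigma).
\label{G}
\end{equation}
In particular $q=G_N(1)$ is the expected fraction of vertices with
$\lambda\ge1$. Let $T_k$ be $N-1$ times the $k$th smallest of $N-1$ independent
uniform variables on $(0,1)$. The binomial degree is at least $k$ with
probability $\Pr(T_k\le\lambda(x))$, so that exactly
\begin{equation}
\Pi_N(k)=\E\,G_N(T_k).
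\label{mix}
\end{equation}

We need one notion from extreme value theory \cite{dHF}. The variable $X$ is in
the {\it Gumbel class}, with tail scale $a(s)>0$, if
\begin{equation}
[U(s+t)-U(s)]/a(s)\to t\qquad(s\to\infty)
\label{gumbel}
\end{equation}
for all real $t$. One may take $a(s)=U(s+1)-U(s)$. By monotonicity the limit is
locally uniform in $t$, and so are its consequences $a(s+t)/a(s)\to1$ and
\begin{equation}
H\big(x+t\,a(H(x))\big)-H(x)\to t\qquad(H(x)\to\infty).
\label{gumbel2}
\end{equation}
The tail scale of $W$ is denoted by $b(s)$. Our main result is the following.

{\bf Theorem 1.} {\it (a) The networks are extensive SF with $\gamma=1+c$ if and
only if $X$ and $W$ are in the Gumbel class, their scales tend to positive
constants with $b/a=c$, and $z-V(\ln m)$ has a finite limit. In this case
$\gamma\ge2$, with equality for the step rule.

(b) They are subextensive SF with $\gamma=1+c$ if and only if

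(C1) $X$ and $W$ are in the Gumbel class;

(C2) $q\to0$, $q$ is RV in $N$, and
\begin{equation}
b(\ln m)/a(\ln(1/q))\to c;
\label{exponent}
\end{equation}

(C3) there is a constant $D$ such that $G_N(u)\le Dqu^{-D}$ for $0<u\le1$ and
all large $N$.

In this case, for every $k>D$,
\begin{equation}
\Pi_N(k)/q\to\Gamma(k-c)/\Gamma(k).
\label{law}
\end{equation}
Condition (C3) follows from (C1) and (C2) whenever $a$ and $b$ are RV and $q$
has negative index.}

Thus in the subextensive case a power-law tail forces the exact form
$P(k)\propto\Gamma(k-c)/k!$, whatever $\rho$ and $\phi$ may be. The proof takes
five steps. Limits of monotone functions are understood at continuity points.
We write $S_k$ for the partial sums of independent exponential variables of
mean one.

{\it Step 1: removing the binomial fluctuations.} The density of $T_k$ tends to
that of $S_k$, and is at most $u^{k-1}e^{-u/2}$ for $N>2k$. Suppose that, for
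some normalization $r_N$,
\begin{equation}
G_N/r_N\to G,\qquad G_N(u)/r_N\le C\max(1,u^{-D}).
\label{dom}
\end{equation}
Dominated convergence in Eq.~(\ref{mix}) gives
\begin{equation}
\Pi_N(k)/r_N\to\E\,G(S_k)\qquad(k>D).
\label{limit}
\end{equation}
For fixed $0<h<1$ and $k\to\infty$,
\[
[1-o(1)]\,G(k+hk)\le\E\,G(S_k)\le G(k-hk)+e_k .
\]
Here $e_k=\E[G(S_k);S_k<k-hk]$ is exponentially small, by the Cauchy-Schwarz
inequality and the Chernoff bound. Hence $\E\,G(S_k)$ is RV with index $-c$ if
and only if $G$ is.

Now assume Eq.~(\ref{def}). Since
$\epsilon_N\ge G_N(u)\Pr(T_{k_0}\le u)$, the bound in Eq.~(\ref{dom}) holds with
$r_N=\epsilon_N$ and $D=k_0$. By Helly's theorem, every subsequence of
$G_N/\epsilon_N$ has a further subsequence with a limit $G$. By
Eq.~(\ref{limit}), the values $Q(k)$ fix all moments of the measure
$G(u)u^{k_0}e^{-u}du$. This measure has an exponential tail, so its moments
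determine it. The whole sequence therefore converges, and $G$ is finite,
positive and RV with index $-c$. With $s_N=-\ln\epsilon_N$ and
$\psi(\sigma)=-\ln G(e^\sigma)$, this reads
\begin{equation}
H(y_N(\sigma))-s_N\to\psi(\sigma),
\label{psi}
\end{equation}
where $\psi(M+\sigma)-\psi(M)\to c\sigma$ as $M\to\infty$.

{\it Step 2: $W$ must be in the Gumbel class.} For monotone functions,
convergence on a fine finite grid gives uniform estimates. Given $L,\eta>0$, we
can therefore fix $M$ so that, for all large $N$ and all $|\sigma|\le L$,
\begin{equation}
|H(y_N(M+\sigma))-s_N-\psi(M)-c\sigma|\le\eta .
\label{lin}
\end{equation}
The idea is to compare two sizes, $N$ and $N'=\lfloor e^\delta N\rfloor$. For
well-behaved networks $\epsilon_N$ is RV with some index $-\kappa\le0$. Hence
$s_{N'}-s_N\to\kappa\delta$, while $\delta_N=\tau_{N'}-\tau_N\to\mu\delta$.
If $\Delta_N=z(N')-z(N)$, then identically
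\[
y_{N'}(\sigma+\delta_N)=y_N(\sigma)+\Delta_N .
\]
Fix $0<d<1/2$. Choose $\delta=d/(\mu+\kappa/c)$ and $\eta=cd^2/4$. Applied to
$N'$, Eq.~(\ref{lin}) gives, for large $N$ and $|\sigma|\le L-1$,
\[
|H(y_N(M+\sigma)+\Delta_N)-s_N-\psi(M)-c(\sigma+d)|\le2\eta .
\]
Compare this with Eq.~(\ref{lin}) at the points $\sigma+d\pm d^2$. Since
$cd^2>3\eta$ and $H$ is monotone,
\[
y_N(\omega+d-d^2)<y_N(\omega)+\Delta_N<y_N(\omega+d+d^2)
\]
whenever $|\omega-M|\le L-1$. In particular $\Delta_N>0$.

The shift $\Delta_N$ now serves as a ruler, like the standard sequences of
additive measurement theory \cite{LT}. By iteration, the increment $I$ of $y_N$
over any interval of length $t$ in this window satisfies
\[
\Big\lfloor\frac{t}{d+d^2}\Big\rfloor\le\frac{I}{\Delta_N}
\le\Big\lceil\frac{t}{d-d^2}\Big\rceil .
\]
These are the increments of $V$ around $\tau_N-M$. Because $\tau_N\to\infty$ by
vanishing steps, every large $s$ lies within distance one of some $\tau_N-M$.
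Given a real $t$, take $L=|t|+3$. Then for all large $s$
\[
\frac{V(s+t)-V(s)}{V(s+1)-V(s)}=t+O(d),
\]
with a constant depending only on $t$. As $d$ is arbitrary, $V$ satisfies
Eq.~(\ref{gumbel}).

{\it Step 3: the other necessary conditions.} Put $y_N^0=y_N(0)$ and
$b_N=b(\tau_N)$. By Step 2, $y_N(\sigma)=y_N^0+b_N[\sigma+o(1)]$, and
Eq.~(\ref{psi}) becomes $H(y_N^0+b_N\sigma)-s_N\to\psi(\sigma)$. Convergence of
monotone functions carries over to their generalized inverses. Thus, for large
$r$,
\begin{equation}
[U(s_N+r)-y_N^0]/b_N\to\chi(r).
\label{inv}
\end{equation}
Here $\chi$ is the inverse of $\psi$, so $\chi(r+t)-\chi(r)\to t/c$ as
$r\to\infty$.

In the extensive case, replace $s_N$ by its limit before inverting. Subtracting
Eq.~(\ref{inv}) at two points where $\chi$ differs shows that $b_N$ has a
finite positive limit $b$. Then $y_N^0$ converges too, and Eq.~(\ref{inv}) gives
$U(r+t)-U(r)\to bt/c$. Since $\tau_N$ has vanishing steps, $b(s)\to b$. These
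are the conditions in (a). Moreover
$\Pr(W>w)\ge\Pr(\xi>-t)\Pr(X>w+t)$ for every $t$. Together with $J(w)\sim w/b$
and $H(x)\sim x/a$, this gives $b\ge a$. For the step rule $W=X$, so $b=a$.

In the subextensive case, $s_N\to\infty$ by vanishing steps. Apply to
Eq.~(\ref{inv}) the grid argument that gave Eq.~(\ref{lin}). For any $L,\eta$
there is an $R$ such that, for large $N$, the increment of $U$ over any interval
of length $t$ within distance $L$ of $s_N+R$ differs from $b_Nt/c$ by at most
$2\eta b_N$. Taking ratios as in Step 2 shows that $X$ is in the Gumbel class.
Taking $t=1$ and using $a(s_N+R)\sim a(s_N)$ gives $b_N/a(s_N)\to c$. By
Eq.~(\ref{psi}), $\ln(1/q)-s_N$ is bounded, so Eq.~(\ref{exponent}) follows.
Equations (\ref{G}) and (\ref{gumbel2}) now yield
\begin{equation}
G_N(u)/q\to u^{-c}\qquad(u>0).
\label{pure}
\end{equation}
Comparison with $G_N/\epsilon_N\to G$ shows that $q/\epsilon_N$ has a finite
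positive limit. This completes (C2), and (C3) is the bound of Step 1.

{\it Step 4: sufficiency.} Under the conditions in (a), let $y_N^0\to y^0$. Then
$G_N(u)\to\exp[-H(y^0+b\ln u)]$, which is RV with index $-b/a$ by
Eq.~(\ref{gumbel2}). Step 1 applies with $r_N=1$ and $D=0$. Under (C1) and (C2)
we have Eq.~(\ref{pure}), by the same computation as above. Condition (C3)
supplies the bound in Eq.~(\ref{dom}) with $r_N=q$. Since
$\E\,S_k^{-c}=\Gamma(k-c)/\Gamma(k)$, we obtain Eq.~(\ref{law}), and any $k_0>D$
will do.

{\it Step 5: (C3) for regularly varying scales.} Put $s=\ln(1/q)$. Both $s$ and
$\tau_N$ are of order $\ln N$, and the limit defining an RV function is locally
uniform \cite{BGT}. By Eq.~(\ref{exponent}) there is then a constant $C$ such
that unit increments of $V$ on $[\tau_N,\tau_N+s]$ are at most $Cb_N$, and those
of $U$ on $[s/2,s]$ are at least $b_N/C$. Take integers $A\ge C^2+1$ and
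$j\ge1$. If $Aj\le s/2$, then
\[
y_N(-j)\ge U(s-1)-Cjb_N\ge U(s-Aj),
\]
so $G_N(e^{-j})\le qe^{Aj}$. Otherwise $G_N(e^{-j})\le1\le qe^{2Aj}$.
Monotonicity of $G_N$ gives (C3), and the proof is complete.

The regularity of $\epsilon_N$ cannot be dropped. Take $H(x)=x+\frac12\sin x$
for $x\ge0$, the undiluted step rule, and $z=2\pi\lfloor\frac14\ln N\rfloor$.
Then $H(z-x)=z-H(x)$ on $[0,z]$, so $G_N(u)=\min(1,q/u)$ for $u<m$. Equation
(\ref{law}) holds with $c=1$, although $X$ is not in the Gumbel class.

We turn to particular cases. A constant scale means that $e^X$ has an RV tail.
Every extensive SF network of type (\ref{rule}) thus comes from a power-law
fitness in disguise. For the product rule with a Pareto density
$\propto x^{-\beta}$, taking logarithms gives $a=1/(\beta-1)$ and
$b=\max(1,a)$. This recovers the known value $\gamma=\max(\beta,2)$. Pareto and
uniform variables are not themselves in the Gumbel class, so no rule
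(\ref{rule}) acting on their sums is well-behaved SF. The power laws reported
for them \cite{MMK,FUM} describe windows of degrees, and are not limits of type
(\ref{def}).

The subextensive family is much larger. Let $X$ and $W$ be in the Gumbel class,
with $a$ RV of index $\nu$ and $b(s)/a(s)\to g\in(0,\infty)$. The threshold
$z=V(\ln m)+U(\kappa\ln N)$ with $0<\kappa<1$ gives $q=N^{-\kappa}$. For this
choice, or any other that makes $q$ RV with index $-\kappa$,
\begin{equation}
\gamma=1+g\,(\mu/\kappa)^{\nu}.
\label{gamma}
\end{equation}
Consider the step rule and a tail $\rho(x)\sim Cx^{\beta}e^{-x^\alpha}$,
$\alpha>0$. Then $H'(x)\sim\alpha x^{\alpha-1}$, so
$a(s)\sim s^{1/\alpha-1}/\alpha$ and
\begin{equation}
\gamma=1+(\kappa/\mu)^{1-1/\alpha}.
\label{weibull}
\end{equation}
Without dilution, moving the threshold produces every $\gamma\in(1,2)$ if
$\alpha>1$, and every $\gamma>2$ if $\alpha<1$. With dilution, {\it any one of
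these densities with $\alpha\ne1$ produces every $\gamma>1$}.

This differs from Ref.~\cite{FUM} because a Gumbel tail is there replaced by a
single exponential. That is accurate when both ends of a link have fitness near
$z/2$. A vertex of finite degree and its neighbors generally lie in different
parts of the tail, and Eq.~(\ref{exponent}) compares the scales at those two
places.

For standard Gaussian fitnesses and Gaussian noise of variance $v\ge0$,
Eq.~(\ref{gamma}) gives $\gamma=1+\sqrt{(1+v)\kappa/\mu}$. Take $p=1$ and fix
the mean degree $\bar k$ over all $N$ vertices, as in Ref.~\cite{Cantwell}. Then
$z=\sqrt{2+v}\,U(\ln(m/\bar k))$ and $V=\sqrt{1+v}\,U$. The Gaussian tail
formula gives $q\sim CN^{-\kappa}(\ln N)^{(\kappa-1)/2}$, with
$\sqrt\kappa=\sqrt{2+v}-\sqrt{1+v}$. Hence
\begin{equation}
\gamma=\sqrt{(1+v)(2+v)}-v ,
\end{equation}
which equals $\sqrt2$ for a sharp threshold.

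The rule $\theta(x_i^n+x_j^n-z^n)$ with $\rho=e^{-x}$ is the case $\alpha=1/n$
for the variable $x^n$. An inverse square law was reported for it in
Ref.~\cite{CCDM}. For $p=1$ and $z=\zeta\ln N$ with $1<\zeta<2^{1/n}$, one has
$q\sim N^{-\kappa}$ with $\kappa=(\zeta^n-1)^{1/n}$. The limit (\ref{def})
therefore has the exponent
\begin{equation}
\gamma=1+(\zeta^n-1)^{-(n-1)/n},
\label{power}
\end{equation}
which exceeds $2$ for all $n\ge2$.

These exponents refer to $N\to\infty$ at fixed $k$. When $\ln k$ is comparable
with $\ln N$, the two tail scales are evaluated elsewhere and the slope drifts.
This is consistent with the curvature seen at finite size \cite{Cantwell}, and
convergence should be expected to be slow. Note also that Eq.~(\ref{law}) is
silent on the degrees $k\le D$, which may be far more populated.

So far we have averaged over networks. Pal and Makowski showed, using order
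statistics, that the degree histogram of the exponential threshold model stays
random as $N\to\infty$ \cite{PM,MP}. It is therefore necessary to check that a
single realization displays the power law. Let $n_k$ be the number of vertices
of degree at least $k$.

{\bf Theorem 2.} {\it Assume (C1)--(C3) and $Nq\to\infty$.

(a) For every rule (\ref{rule}),
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\E\,\Big|\frac{n_k}{Nqk^{-c}}-1\Big|=0 .
\]

(b) For the undiluted step rule, $n_k/(Nq)\to S_k^{-c}$ in distribution, jointly
for any finite set of $k\ge1$. Among the vertices that have links, the mean
fraction with degree $k$ tends to
\begin{equation}
P(k)=\frac{c\,\Gamma(1+c)\,\Gamma(k)}{\Gamma(k+1+c)},\qquad k\ge1 .
\label{yule}
\end{equation}}

To prove (a), let $n^*(u)$ count the vertices with $\lambda(x_i)\ge u$. It is
binomial with mean $NG_N(u)$, so $n^*(u)/(Nq)\to u^{-c}$ in mean, by
Eq.~(\ref{pure}). The representation behind Eq.~(\ref{mix}) gives
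\[
\E\,|n_k-n^*(k)|\le N\,\E\,|G_N(T_k)-G_N(k)| .
\]
Divided by $Nqk^{-c}$, the right side tends to $\E\,|(k/S_k)^c-1|$ for $k>D$, by
dominated convergence. This vanishes as $k\to\infty$.

To prove (b), order the fitnesses as $X_{(1)}>X_{(2)}>\dots$. A vertex outside
the top $k$ has degree at least $k$ exactly when its fitness exceeds
$z-X_{(k)}$. Almost surely, then, $|n_k-n^*(u_k)|\le k$, where
$u_k=me^{-H(X_{(k)})}$. The $u_k$ are rescaled uniform order statistics and
converge jointly to the $S_k$. By monotonicity, $n^*(u)/(Nq)\to u^{-c}$ holds
in probability uniformly on compact subsets of $(0,\infty)$, so we may set
$u=u_k$. This gives the first claim, and $n_k/n_1\to(S_1/S_k)^c$. These ratios
are bounded, so their means converge. For $k\ge2$, $S_1/S_k$ has the
Beta$(1,k-1)$ law, whose $c$th moment is $\Gamma(1+c)\Gamma(k)/\Gamma(k+c)$.
Taking differences gives Eq.~(\ref{yule}).

Equation (\ref{yule}) is a mean of ratios, whereas Eq.~(\ref{law}) gives ratios
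of means. It is the Yule-Simon distribution \cite{Simon}, the usual signature of
preferential attachment. This law can be imitated by a suitably designed
distribution of rates \cite{BAa}, but here it emerges for a whole class of
fitness densities. For $n=2$ and $\zeta=\sqrt5/2$, Eq.~(\ref{power}) gives
$c=2$. Thus {\it exponential fitnesses, linked when
$x_i^2+x_j^2>\frac54\ln^2N$, have the limiting mean degree distribution
$4/[k(k+1)(k+2)]$ of the BA model.}

The same argument determines other topological properties of the undiluted step
rule:
\begin{itemize}
\item {\it Distance.} The fittest vertex is adjacent to every other vertex that
has links. These vertices form one component of diameter at most two \cite{MMK}.
\item {\it Hubs.} The $j$th largest degree is $k_j=n^*(u_j)+O(1)$, so
$k_j/k_1\to(S_1/S_j)^c$, which decays as $j^{-c}$. A rank plot of the hubs thus
indicates the exponent $\gamma/(\gamma-1)$, a map also met in Ref.~\cite{MMK}
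for Pareto fitnesses. The last example therefore shares the degree law of the BA
model, but not its hubs.
\item {\it Betweenness.} The number $B_j$ of shortest paths through the $j$th
hub equals the number of unlinked pairs of its neighbors. For any $K$, the
network has at most $Kn_1+n_Kn_1$ links. Letting $N$ and then $K$ grow shows
that the number of links is $o(n_1^2)$ in probability. Hence
$B_j\sim k_j^2/2$, which decays as $j^{-2c}$. This rank law corresponds to a
betweenness exponent $\gamma_b=1+1/(2c)$.
\end{itemize}
These arguments also apply to the extensive model with $\rho=e^{-x}$ and
$z=\ln N+y^0$, for which $n^*(u)/N\to\min(1,e^{-y^0}/u)$. They give
$\gamma_b=3/2$, to be compared with the value $1.45$ measured in
Ref.~\cite{CCDM}.

A possible application concerns networks obtained through a detection threshold,
such as the two-hybrid protein maps discussed in Ref.~\cite{CCDM}. By
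Eq.~(\ref{weibull}), raising the threshold should increase $\gamma$ if
$\alpha>1$ and decrease it if $\alpha<1$. Repeating a measurement at several
stringencies could therefore test the mechanism and probe the fitness tail.

In summary, we have characterized the fitness densities and additive rules that
generate well-behaved SF networks. Extensive networks require tails of
exponential type, which explains the recurrence of $\gamma=2$. Subextensive
networks arise from Gaussian and other light tails without tailoring the rule.
They obey a universal degree law with any exponent $\gamma>1$, and the power law
is present in single realizations. Rules that cannot be brought to the form
(\ref{rule}) remain to be classified.

\begin{thebibliography}{99}
\bibitem{revmod} R. Albert and A.-L. Barab\'asi, Rev. Mod. Phys. {\bf 74}, 47
(2002).
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
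\bibitem{exact} P. L. Krapivsky, S. Redner and F. Leyvraz, Phys. Rev. Lett.
{\bf 85}, 4629 (2000); S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin,
{\it ibid.} {\bf 85}, 4633 (2000).
\bibitem{CCDM} G. Caldarelli, A. Capocci, P. De Los Rios and M. A. Mu\~noz,
arXiv:cond-mat/0207366; Phys. Rev. Lett. {\bf 89}, 258702 (2002).
\bibitem{hidden} B. S\"oderberg, Phys. Rev. E {\bf 66}, 066121 (2002);
M. Bogu\~n\'a and R. Pastor-Satorras, {\it ibid.} {\bf 68}, 036112 (2003).
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, Random Struct.
Algorithms {\bf 31}, 3 (2007).
\bibitem{SCB} V. D. P. Servedio, G. Caldarelli and P. Butt\`a, Phys. Rev. E
{\bf 70}, 056126 (2004).
\bibitem{BPP} S. G. Balogh, P. Pollner and G. Palla, arXiv:1908.03757.
\bibitem{MMK} N. Masuda, H. Miwa and N. Konno, Phys. Rev. E {\bf 70}, 036124
(2004).
\bibitem{FUM} A. Fujihara, M. Uchida and H. Miwa, Physica A {\bf 389}, 1124
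(2010).
\bibitem{Cantwell} G. T. Cantwell {\it et al.}, arXiv:1902.08278.
\bibitem{FIK} A. Fujihara, Y. Ide, N. Konno, N. Masuda, H. Miwa and M. Uchida,
Interdiscip. Inf. Sci. {\bf 15}, 361 (2009).
\bibitem{MP} A. M. Makowski and S. Pal, arXiv:1908.07066.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular
Variation} (Cambridge University Press, 1987), Chap.~1.
\bibitem{graphex} F. Caron and E. B. Fox, J. R. Stat. Soc. B {\bf 79}, 1295
(2017); V. Veitch and D. M. Roy, arXiv:1512.03099; F. Caron, F. Panero and
J. Rousseau, arXiv:1708.03120. In that theory the law
$P(k)\propto\Gamma(k-c)/k!$ with $c<1$ arises from kernels that are assumed to
have a power-law decay.
\bibitem{dHF} L. de Haan and A. Ferreira, {\it Extreme Value Theory: An
Introduction} (Springer, 2006), Chap.~1.
\bibitem{LT} R. D. Luce and J. W. Tukey, J. Math. Psychol. {\bf 1}, 1 (1964).
\bibitem{PM} S. Pal and A. M. Makowski, arXiv:1710.11064.
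\bibitem{Simon} H. A. Simon, Biometrika {\bf 42}, 425 (1955).
\bibitem{BAa} B. Freiesleben de Blasio and O. O. Aalen, arXiv:0706.2244. Outside
network theory, tails $e^{-x^\alpha}$ are known to generate size-tuned power
laws in sums of random exponentials: G. Ben Arous, L. V. Bogachev and
S. A. Molchanov, Probab. Theory Relat. Fields {\bf 132}, 579 (2005).
\end{thebibliography}
\end{document}
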